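\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title{The asymptotics of path Tur\'{a}n numbers of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ on the positive integers, write $G_n$ for its restriction to $\{1,\dots,n\}$. Let $p(k)$ be the supremum of $\liminf e(G_n)/n^2$ over graphs with no increasing path of $k$ edges. Erd\H{o}s conjectured that $p(k)=\frac14(1-\frac1k)$. This is true for $k\in\{2,3\}$, and was disproved by Dudek and R\"{o}dl for $k=16$ and $k\ge162$, and by Peng and Timmons for $4\le k\le 15$. We prove that $p(k)>\frac14(1-\frac1k)+\frac1{500}$ for every $k\ge4$, and that
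\[
p(k)=\frac38-\Big(\frac12+o(1)\Big)\Big(\frac{\pi}{2k}\Big)^{2/3}.
\]
In particular, the published upper bound $p(k)\le\frac13$ is incorrect. We also show that $G$ has an infinite increasing path whenever $e(G_n)\ge\frac38n^2-\frac1{32}n^2/\log^2n$ for all large $n$, and that both constants are best possible. Finally, we prove $\frac3{16}+\frac1{500}<p(4)\le\frac3{16}+\frac1{192}$.
\end{abstract}

\section{Introduction}

All infinite graphs in this paper have vertex set $\nn=\{1,2,\dots\}$, and $G_n$ denotes the subgraph of $G$ induced by $[n]=\{1,\dots,n\}$. A path is \emph{increasing} if its vertices appear along it in increasing order. We call $G$ \emph{$I_k$-free} if it has no increasing path with $k$ edges. The \emph{path Tur\'{a}n number} is
\[
p(k)=\sup\Big\{\liminf_{n\to\infty}\frac{e(G_n)}{n^2}: G\text{ is $I_k$-free}\Big\}.
\]
Its study began in 1962 with the following result.

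\begin{theorem}[Czipszer, Erd\H{o}s, Hajnal \cite{CEH}]\label{ceh}
For all $k\ge2$ we have $p(k)\ge\frac14(1-\frac1k)$, with equality for $k\in\{2,3\}$.
\end{theorem}

Erd\H{o}s conjectured that equality always holds (see \cite{DR,PT} for the history). Counterexamples were found first for large $k$ and later for small $k$.

\begin{theorem}[Dudek, R\"{o}dl \cite{DR}]
We have $p(16)>\frac14(1-\frac1{16})$, and $p(k)>\frac14+\frac1{200}$ for $k\ge162$.
\end{theorem}

\begin{theorem}[Peng, Timmons \cite{PT}]
We have $p(k)>\frac14(1-\frac1k)$ for $4\le k\le15$. Moreover, $\frac3{16}+\frac1{584064}\le p(4)\le\frac14$.
\end{theorem}

Peng and Timmons expected the conjecture to fail for every $k\ge4$. Our first theorem confirms this with a uniform gap, and it improves each of their twelve numerical lower bounds.

\begin{theorem}\label{all k}
If $k\ge4$, then
\[
p(k)>\frac14\Big(1-\frac1k\Big)+\frac1{500}.
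\]
\end{theorem}

This leaves the question of how large $p(k)$ really is. Our main result determines the limit of $p(k)$, together with the exact order and constant of the second term.

\begin{theorem}\label{main}
As $k\to\infty$,
\[
p(k)=\frac38-\Big(\frac12+o(1)\Big)\Big(\frac{\pi}{2k}\Big)^{2/3}.
\]
\end{theorem}

Theorem \ref{main} contradicts the assertion in \cite{DR} that $p(k)\le\frac13$ for all $k$. We do not analyze the proof given there. Instead, Section \ref{two classes} contains a short direct verification that $p(2560)>\frac13$, which depends only on Lemma \ref{profiles}.

Czipszer, Erd\H{o}s, and Hajnal also considered infinite increasing paths, and placed the corresponding density threshold strictly between $\frac14$ and $\frac12$. For $I_2$ they found the finer threshold $\frac18n^2+\frac1{32}n^2/\log^2n$. We solve the problem for infinite paths to the same precision. All logarithms are natural.

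\begin{theorem}\label{infinite}
If
\[
e(G_n)\ge\frac38n^2-\frac{n^2}{32\log^2n}
\]
for all large $n$, then $G$ contains an infinite increasing path. This becomes false if $\frac1{32}$ is replaced by any larger constant.
\end{theorem}

Our last result concerns the first open case.

\begin{theorem}\label{four}
We have $p(4)\le\frac3{16}+\frac1{192}$.
\end{theorem}

Theorems \ref{all k} and \ref{four} give
\[
0.1895<p(4)<0.1928.
\]
The exact value of $p(k)$ remains unknown for each fixed $k\ge4$.

Section \ref{sequences} sets up a continuous version of the sequence model of Dudek and R\"{o}dl. Theorems \ref{all k}--\ref{four} are then proved, in order, in Sections \ref{s3}--\ref{s6}.

\section{Sequences and Profiles}\label{sequences}

As in \cite{DR}, we encode $I_k$-free graphs by sequences over $[k]$. Given such a sequence $(c_n)$, joining $i<j$ whenever $c_i<c_j$ produces an $I_k$-free graph. Every $I_k$-free graph is a subgraph of one of these: let $c_n$ be the number of vertices in a longest increasing path ending at $n$.

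A \emph{$k$-profile} is a map $x:[0,\infty)\to[0,\infty)^k$ with nondecreasing coordinates and $\sum_jx_j(t)=t$. We regard $x_j(t)$ as the mass that has received the symbol $j$ by time $t$. The coordinates are $1$-Lipschitz, and statements about derivatives are meant almost everywhere. The analogues of the numbers of edges and non-edges are
\[
S(t)=\int_0^t\sum_{i<j}x_i\,dx_j,\qquad
N(t)=\frac{t^2}2-S(t)=\int_0^t\sum_{i\ge j}x_i\,dx_j.
\]

\begin{lemma}\label{profiles}
The number $p(k)$ is the supremum of $\liminf_{t\to\infty}S(t)/t^2$ over all $k$-profiles.
\end{lemma}

\begin{proof}
A sequence $(c_n)$ defines a profile $\tilde x$ in which only the coordinate $c_n$ grows on $[n-1,n]$. For this profile, $S(n)$ counts the pairs $i<j\le n$ with $c_i<c_j$. It therefore suffices to approximate an arbitrary profile $x$ by one of this kind.

Recursively choose $c_n$ to be a symbol $j$ with $\tilde x_j(n-1)<x_j(n)$. One exists because the coordinate sums are $n-1$ and $n$. By induction $\tilde x_j(n)<x_j(n)+1$ for all $j$. The coordinate sums at time $n$ agree, so $\tilde x-x$ is bounded. Integration by parts now shows that $\int_0^t\tilde x_i\,d\tilde x_j=\int_0^tx_i\,dx_j+O(t)$ for all $i,j$.
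\end{proof}

Define
\[
\omega(u,v)=\sum_{i<j}(u_iv_j-u_jv_i),\qquad A(t)=\int_0^t\omega(x,x').
\]
Differentiating both sides verifies the identity
\begin{equation}\label{area}
4S(t)=t^2-|x(t)|^2+2A(t),
\end{equation}
where $|\cdot|$ is the Euclidean norm. Throughout, $\tau=\log t$. For functions of time, a prime denotes $d/dt$ and a dot denotes $d/d\tau$.

\section{Proof of Theorem \ref{all k}}\label{s3}

\subsection{Constructing Profiles}

The profile $x(t)=(t/k,\dots,t/k)$ gives the lower bound in Theorem \ref{ceh}. We improve on it by rotating around it, which makes $A$ positive.

\begin{lemma}\label{rotation}
Let $u,v\in\rr^k$ be orthogonal to each other, to $\mathbf 1=(1,\dots,1)$, and to $(1,2,\dots,k)$. Suppose that $\Omega=\omega(u,v)\ne0$, that $|u|^2,|v|^2\le P$, and that $u_j^2+v_j^2\le R$ for all $j$. Then
\[
p(k)\ge\frac14\Big(1-\frac1k\Big)+\frac{\sqrt{\Omega^2+P^2}-P}{8Rk^2}.
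\]
\end{lemma}

\begin{proof}
For $\nu\in\rr$ put $r=(Rk^2(1+\nu^2))^{-1/2}$ and
\[
\xi=r(u\cos\nu\tau+v\sin\nu\tau),\qquad x(t)=t(\mathbf 1/k+\xi).
\]
Every coordinate of $\xi+\dot\xi$ has absolute value at most $r\sqrt{R(1+\nu^2)}=1/k$. Hence $x'=\mathbf 1/k+\xi+\dot\xi$ is nonnegative, and $x$ is a profile.

The linear form $\omega(\mathbf 1,y)=\sum_j(2j-k-1)y_j$ vanishes at $u$ and $v$. Thus $\omega(x,x')=t\,\omega(\xi,\dot\xi)=tr^2\nu\Omega$. Also $|x|^2\le t^2(1/k+r^2P)$. By (\ref{area}),
\[
\frac{S(t)}{t^2}\ge\frac14\Big(1-\frac1k\Big)+\frac1{4Rk^2}\cdot\frac{\nu\Omega-P}{1+\nu^2}.
\]
The maximum of the last fraction over $\nu$ is $\frac12(\sqrt{\Omega^2+P^2}-P)$.
\end{proof}

\subsection{Choosing Vectors}

We refer to the last term in Lemma \ref{rotation} as the \emph{gain}. Appending a zero to $u$ and $v$ preserves all hypotheses of the lemma.

For $k=5$ take $u=(1,0,-2,0,1)$ and $v=(1,-2,0,2,-1)$. Then $\Omega=-6$, $P=10$, $R=4$, and the gain is $(\sqrt{136}-10)/800>0.00207$.

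For $k\in\{6,7\}$ take $u=(2,1,-3,-3,1,2)$ and $v=(2,-3,-1,1,3,-2)$. Then $\Omega=-28$, $P=28$, $R=10$, and the gain is $28(\sqrt2-1)/(80k^2)>0.0029$.

For $k\ge8$ we run through two groups of symbols out of phase, an idea found in the constructions of \cite{DR,PT}. Let $m=\lfloor k/2\rfloor$, and define $a,b\in\rr^m$ by $a_j=\cos(2\pi j/m)$ and $b_j=\sin(2\pi j/m)$. The vectors $u=(a,-a)$ and $v=(b,-b)$ satisfy the hypotheses with $P=m$, $R=1$, and
\[
\Omega=2\sum_{d=1}^{m-1}(m-d)\sin\frac{2\pi d}m=m\cot\frac\pi m .
\]
The gain is $m(\csc(\pi/m)-1)/(8k^2)$. This exceeds $0.0025$ for $m=4$. For $m\ge5$ it is at least $\frac18(\frac5{11})^2(\frac1\pi-\frac15)>0.003$.

\subsection{The Case $k=4$}

Here we use a piecewise linear self-similar profile, in the spirit of the block sequences of \cite{PT}. Define $x$ on $[1000,3000]$ by linear interpolation in the table below, and extend it by $x(3t)=3x(t)$.

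\begin{center}
\small
\begin{tabular}{|c|c|r|r|}\hline
$t$ & $x(t)$ & $2S(t)-2S(1000)$ & $\lceil0.379(t^2-10^6)\rceil$\\ \hline
1000 & $(210,249,354,187)$ & 0 & 0\\
1154 & $(290,249,354,261)$ & 126244 & 125721\\
1320 & $(373,249,354,344)$ & 281371 & 281370\\
1540 & $(477,249,354,460)$ & 519867 & 519837\\
1730 & $(477,399,354,500)$ & 755367 & 755310\\
1959 & $(477,567,354,561)$ & 1075947 & 1075482\\
2326 & $(477,747,541,561)$ & 1671783 & 1671495\\
2643 & $(558,747,777,561)$ & 2268627 & 2268486\\
3000 & $(630,747,1062,561)$ & 3032997 & 3032000\\ \hline
\end{tabular}
\end{center}

To check the third column, note that $2S$ increases by $\sum_{i<j}(a_i+b_i)(b_j-a_j)$ along a segment from $a$ to $b$. Since $S(3t)=9S(t)$, we have $2S(1000)=3032997/8>379000$. So $2S(t)-0.379t^2$ is positive at each listed time. Between consecutive listed times only two coordinates move, so $2S''\le\frac12$ and this function is concave. It is therefore positive on $[1000,3000]$. By scaling, $p(4)>0.1895=\frac3{16}+\frac1{500}$, and Theorem \ref{all k} is proved.

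\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{A Construction with Two Classes}\label{two classes}

We divide the mass into a \emph{low} class and a \emph{high} class. Within each class the symbols increase with time, and a class returns to its first symbol only after a long rest. Almost all non-edges then come from high mass that precedes low mass.

Let $s(\tau)$ be a positive function. A \emph{schedule with speed $s$} is a function $z:\rr\to[-\frac12,\frac12]$ of $\tau$ that runs repeatedly through three phases:
\begin{enumerate}
\item[(i)] $z=-\frac12$;
\item[(ii)] $z$ increases from $-\frac12$ to $\frac12$ with $\dot z=s$;
\item[(iii)] $z=\frac12$.
\end{enumerate}
After (iii) it jumps back to $-\frac12$. The low and high masses are defined by $L(0)=H(0)=0$, $L'=\frac12+z$, and $H'=\frac12-z$. We cut time into \emph{low sweeps} at the ends of the phases (i), and into \emph{high sweeps} at the ends of the phases (iii). Thus each sweep ends with a phase in which its own class receives no mass.

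Put $\bar s(\tau)=\int_0^\infty e^{-\sigma}s(\tau-\sigma)\,d\sigma$. All jumps of $z$ are downward, so $z(\tau)-z(\tau-\sigma)\le\int_{\tau-\sigma}^\tau s$. It follows that
\[
\frac{H(t)}t=\int_0^\infty e^{-\sigma}\Big(\frac12-z(\tau-\sigma)\Big)d\sigma\le\frac12-z(\tau)+\bar s(\tau),
\]
and hence
\begin{equation}\label{cross}
HL'\le\Big(\frac14-z^2+\Big(\frac12+|z|\Big)\bar s\Big)t .
\end{equation}

Now suppose that the schedule is periodic in $\tau$, and that phases (i) and (iii) have length $M$. Divide the period into $K$ intervals, called \emph{cells}, each contained in one phase. Low mass arriving in the $r$th cell of a low sweep gets the symbol $r$. High mass arriving in the $r$th cell of a high sweep gets the symbol $K+r$. This defines a $2K$-profile. If the cell containing time $t$ began at time $t_0$, then
\begin{equation}\label{nonedges}
N'(t)\le HL'+\Big(\frac12+|z|\Big)(t-t_0)+e^{-M}t .
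\end{equation}
Indeed, $N'=\sum_{i\ge j}x_ix_j'$, and the terms with $i$ high and $j$ low sum to $HL'$. Within a class, mass whose symbol is at least the current symbol comes from the current cell or from an earlier sweep. The current cell contributes at most $\max(L',H')(t-t_0)$. The mass from earlier sweeps arrived before time $e^{-M}t$.

\medskip
\noindent\textbf{Example.} Take $s=\frac1{32}$, $M=4$, and cells of $\tau$-length $\frac1{32}$. The period is $40$, so $K=1280$, and $t-t_0\le t/32$. By (\ref{cross}) and (\ref{nonedges}),
\[
N'(t)\le\Big(\frac14+\frac1{32}+\frac1{32}+e^{-4}\Big)t<0.331\,t .
\]
Thus $p(2560)\ge\frac12(1-0.331)=0.3345>\frac13$.

\subsection{The Lower Bound}

Because of the term $-z^2$ in (\ref{cross}), the speed need only be small when $z$ is near $0$. The following choice will also be used in Section \ref{s5}.

\begin{lemma}\label{speed}
Let $0<\eta<\frac1{20}$ and $\alpha\in\{1,2\}$. Let $b(\tau)$ be Lipschitz with $0<b\le\eta^2$ and $|\dot b|\le\eta b$. Suppose that a schedule has speed $s=\alpha q$, where
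\[
q=(1-10\eta)\big(b+\min(z^2,\eta^2)\big),
\]
and put $q^*=q/(1-5\eta)$. Then
\[
|\dot q|\le5\eta q,\qquad \bar s\le\alpha q^*,\qquad (1+2|z|)q^*\le z^2+(1-\eta)b .
\]
\end{lemma}

\begin{proof}
The function $q$ is continuous at the jumps of $z$, and $|\dot q|\le\eta q+2\eta s\le5\eta q$. So $q(\tau-\sigma)\le e^{5\eta\sigma}q(\tau)$ for $\sigma\ge0$, which gives the bound on $\bar s$. Next,
\[
(1+2|z|)\big(b+\min(z^2,\eta^2)\big)\le(1+4\eta)(b+z^2).
\]
This is clear for $|z|\le2\eta$, and otherwise the left side is at most $4\eta^2\le z^2$. The last claim follows because $(1-10\eta)(1+4\eta)\le(1-5\eta)(1-\eta)$.
\end{proof}

Fix a small $\eta$ and let $0<\beta\le\eta$. Take the periodic schedule given by $\alpha=1$, $b=\beta^2$, and $e^{-M}=\eta\beta^2$. Divide each phase into as few cells as possible, subject to $\int d\tau/(2q)\le1$ on every cell.

Since $q\le2\eta^2$, a cell has $\tau$-length at most $4\eta^2$. On a cell, each of $t$, $q$, and $\frac12+|z|$ is therefore constant up to a factor $1+O(\eta^2)$, and $t-t_0\le(2+O(\eta^2))qt$. For small $\eta$ and any $t$ in the cell, this gives
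\[
\int_{t_0}^t\Big(\frac12+|z|\Big)(u-t_0)\,du\le\int_{t_0}^t\Big(\frac12+|z|\Big)q^*u\,du .
\]
Integrating (\ref{nonedges}) cell by cell and applying (\ref{cross}) and Lemma \ref{speed}, we get
\[
N(t)\le\int_0^t\Big(\frac14-z^2+(1+2|z|)q^*+\eta\beta^2\Big)u\,du\le\Big(\frac18+\frac{\beta^2}2\Big)t^2 .
\]
Hence $p(2K)\ge\frac38-\frac12\beta^2$. To count the symbols we use
\begin{equation}\label{integral}
\int_{-\infty}^\infty\frac{dz}{(z^2+\beta^2)^2}=\frac\pi{2\beta^3}.
\end{equation}
In phase (ii) we have $d\tau=dz/q$, so
\[
2K\le6+\int_{\text{period}}\frac{d\tau}q\le\frac\pi{2(1-10\eta)^2\beta^3}+O_\eta\Big(\log\frac1\beta\Big).
\]
If $\beta^3=\pi/(2(1-10\eta)^3k)$ and $k$ is large, then $2K\le k$, and so $p(k)\ge\frac38-\frac12\beta^2$. As $\eta$ is arbitrarily small, this is the lower bound in Theorem \ref{main}.

\subsection{Counting Symbols}

We now consider an arbitrary profile. Call an initial segment of its symbols low and the remaining symbols high, and let $L$ and $H$ be the total masses of the two classes. Define functions of $\tau$ by
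\[
y=\frac Lt-\frac12,\qquad Y(\tau)=\int_0^\infty2e^{-2\sigma}y(\tau-\sigma)\,d\sigma,\qquad
w=\frac1{t^2}\Big(N(t)-\int_0^tH\,dL\Big).
\]
Thus $wt^2$ measures the non-edges inside the two classes, and the terms $i=j$ of $N$ show that $wt^2\ge\frac12|x|^2>0$. Also $\dot Y=2(y-Y)$ and $\int_0^tL(u)\,du=(\frac14+\frac Y2)t^2$. Since $\int_0^tH\,dL=tL-\frac12L^2-\int_0^tL(u)\,du$, we obtain
\begin{equation}\label{split}
\frac{2N(t)}{t^2}=\frac14+(y-Y)(1-y-Y)-Y^2+2w .
\end{equation}

The next lemma says that keeping $w$ small uses up symbols at rate about $1/(4w)$.

\begin{lemma}\label{count}
For every $\epsilon>0$ there are $\delta>0$ and $M\ge1$ such that the following holds for all $k$. If a $k$-profile satisfies $|y|\le\delta$ and $w\le\delta$ on $[\tau_0,\tau_1]$, where $\tau_1\ge\tau_0+M$, then
\[
\int_{\tau_0+M}^{\tau_1}\frac{d\tau}{4w}\le(1+\epsilon)k .
\]
\end{lemma}

\begin{proof}
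Choose $h$ small in terms of $\epsilon$, let $M=1/h$, and choose $\delta$ small in terms of $h$. Put $t_r=e^{\tau_0+rh}$ and $\ell_r=t_r-t_{r-1}$. We consider those $r\ge1$ with $t_r\le e^{\tau_1}$. As $|y|\le\delta$, each class receives mass at least $\ell_r/3$ during $[t_{r-1},t_r]$.

Let the $\xi_r$ be independent random low symbols, with $\xi_r$ distributed in proportion to the mass received during $[t_{r-1},t_r]$. Since $w\le\delta$ at time $t_{r+1}$,
\[
\Pr(\xi_r\ge\xi_{r+1})\le\frac{9\delta t_{r+1}^2}{\ell_r\ell_{r+1}}<h^2 .
\]
Let $b_r$ be the largest symbol with $\Pr(\xi_r\ge b_r)\ge h$, and let $b_0=0$. Then $\Pr(\xi_r>b_r)<h$, and independence gives $\Pr(\xi_{r+1}\le b_r)<h$. Therefore $\Pr(b_{r-1}<\xi_r\le b_r)>1-2h$. In particular, the $b_r$ are increasing.

The same argument applies to the high class. We obtain pairwise disjoint sets of symbols, of sizes $k_r$, such that the $r$th set receives mass at least $(1-2h)\ell_r$ during $[t_{r-1},t_r]$. Two applications of the Cauchy--Schwarz inequality give
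\[
wt^2\ge\frac{|x(t)|^2}2\ge\frac{(1-2h)^2}2\sum_{t_r\le t}\frac{\ell_r^2}{k_r}
\ge\frac{(1-2h)^2}2\cdot\frac{\big(\sum_{t_r\le t}\ell_r^2\big)^2}{\sum_{t_r\le t}k_r\ell_r^2}.
\]
For $\tau_0+M\le\tau\le\tau_1$, summing a geometric series yields $\sum_{t_r\le t}\ell_r^2=(1+O(h))ht^2/2$. As $\ell_r\le ht_r$, we conclude that
\[
\frac1{4w}\le(1+O(h))\sum_{t_r\le t}2k_r\Big(\frac{t_r}t\Big)^2 .
\]
The integral of the $r$th summand over $\tau\ge\log t_r$ is $k_r$, and $\sum_r k_r\le k$.
\end{proof}

\subsection{The Upper Bound}

Fix $0<\epsilon<\frac12$, take $\delta$ and $M$ from Lemma \ref{count}, and choose $\eta$ small in terms of these. Suppose that $0<\beta\le\eta$ and that some $k$-profile satisfies $N(t)\le(\frac18+\frac12\beta^2)t^2$ for all large $t$. We bound $k$ from below.

First we choose the classes. For $\theta\in[0,k]$, write $\theta=m+\lambda$ with $m\in\{0,\dots,k-1\}$ and $0\le\lambda\le1$. Split the symbol $m+1$ into two consecutive symbols with masses $\lambda x_{m+1}$ and $(1-\lambda)x_{m+1}$. This does not increase $N$. Call the first $m+1$ symbols of the resulting $(k+1)$-profile low. Then $Y$ is $1$-Lipschitz in $\theta$, uniformly in $\tau$. So $\liminf Y+\limsup Y$ (as $\tau\to\infty$) varies continuously from $-1$ to $1$, and we fix $\theta$ so that it equals $0$. By (\ref{split}), for all large $\tau$,
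\begin{equation}\label{riccati}
\frac12\dot Y\,(1-y-Y)\le Y^2+\beta^2-2w .
\end{equation}

We claim that $|y|,w=O(\sqrt\eta)$ on any sufficiently late interval of length at least $1$ on which $|Y|\le2\eta$. Indeed, $y-Y=\frac12\dot Y$ is $3$-Lipschitz in $\tau$, and its mean over any subinterval of length $\sqrt\eta$ has absolute value at most $2\sqrt\eta$. So $|y-Y|\le5\sqrt\eta$, and the bound on $w$ follows from (\ref{riccati}). By the choice of $\eta$, on every such interval we have
\begin{equation}\label{small}
|y|\le\delta,\qquad w\le\delta,\qquad 1-y-Y\ge1-\epsilon .
\end{equation}

If $\limsup Y<2\eta$, then (\ref{small}) holds on a half-line. This contradicts Lemma \ref{count}, because $1/(4w)\ge1/(4\delta)$ there. Hence $\limsup Y=-\liminf Y\ge2\eta$. So there is an arbitrarily late interval $[\tau_0,\tau_1]$ with $Y(\tau_0)=-\eta$, $Y(\tau_1)=\eta$, and $|Y|\le\eta$ throughout.

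On this interval $1-y-Y\ge\frac14$, so (\ref{riccati}) gives $\dot Y\le16\eta^2$. We may assume $\eta\le1/(32M)$. Then $\tau_1>\tau_0+M$ and $Y(\tau_0+M)\le-\eta/2$, and (\ref{small}) holds on $[\tau_0,\tau_1]$. Using (\ref{riccati}) and the inequality $(v-2w)/v^2\le1/(8w)$ with $v=Y^2+\beta^2$, we find
\[
\frac{\dot Y}{(Y^2+\beta^2)^2}\le\frac1{1-\epsilon}\cdot\frac1{4w}.
\]
Integrating over $[\tau_0+M,\tau_1]$ and applying Lemma \ref{count} gives
\[
\int_{-\eta/2}^{\eta/2}\frac{dY}{(Y^2+\beta^2)^2}\le\frac{1+\epsilon}{1-\epsilon}\,(k+1).
\]
By (\ref{integral}), the left side is $\pi/(2\beta^3)-O_\eta(1)$. The inequality therefore fails when $k$ is large and $\beta^3=\frac{(1-\epsilon)^2}{1+\epsilon}\cdot\frac\pi{2k}$. For this $\beta$ we must have $p(k)\le\frac38-\frac12\beta^2$. Letting $\epsilon\to0$ finishes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{infinite}}\label{s5}

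\subsection{Finding an Infinite Path}

Let $G$ satisfy the hypothesis. Call $U\subseteq\nn$ \emph{closed} if every larger neighbor of a vertex of $U$ lies in $U$. Write $u(n)=|U\cap[n]|$ and $F_U(n)=\sum_{m<n}u(m)$. There are $F_U(n)-\binom{u(n)}2$ pairs $i<j\le n$ with $i\in U$ and $j\notin U$. If $U$ is closed, none of them is an edge. So for large $n$, with $\tau=\log n$,
\begin{equation}\label{closed}
F_U(n)\le\frac{u(n)^2}2+\frac{n^2}8+\frac{n^2}{32\tau^2}.
\end{equation}
Define
\[
\phi(\tau)=\frac1{8\tau}\Big(1+\frac1{\log\tau}\Big),\qquad B(n)=\Big(\frac14+\phi(\log n)\Big)n^2 .
\]
Direct computation gives $B(n+1)-B(n)=(\frac12+2\phi+\dot\phi)n+O(1)$ and
\[
-\dot\phi-4\phi^2=\frac1{16\tau^2}+\frac1{16\tau^2\log^2\tau}.
\]
If $U$ is closed and $F_U(n)\ge B(n)$, then (\ref{closed}) implies
\[
\frac{u(n)}n\ge\sqrt{\frac14+2\phi-\frac1{16\tau^2}}=\frac12+2\phi-4\phi^2-\frac1{16\tau^2}+O(\tau^{-3}).
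\]
In passing from $n$ to $n+1$, the difference $F_U-B$ then grows by at least
\[
n\Big(\frac1{16\tau^2\log^2\tau}-O(\tau^{-3})\Big).
\]
This is at least $2$ for $n\ge n_0$, where $n_0$ does not depend on $U$.

Call $U$ \emph{light} if $F_U(n)<B(n)$ for all $n\ge n_0$. By induction, a closed set that is not light satisfies $F_U(n)\ge B(n)+2n-O_U(1)$ as $n\to\infty$.

The empty set is closed and light. The union of a chain of closed light sets is closed and light, since $F_U(n)$ depends only on $U\cap[n]$. By Zorn's lemma there is a maximal closed light set $U$. It is not $\nn$, because $F_\nn(n)=\binom n2$.

Suppose that some $v\notin U$ has no larger neighbor outside $U$. Then $U\cup\{v\}$ is closed, and by maximality it is not light. But $F_{U\cup\{v\}}(n)\le F_U(n)+n<B(n)+n$ for all $n\ge n_0$, a contradiction. So every vertex outside $U$ has a larger neighbor outside $U$, and $G$ has an infinite increasing path.

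\subsection{Sharpness}

Let $c>\frac1{32}$. Choose $0<\eta<\frac1{20}$ so that $a=2(1-10\eta)$ satisfies $8a^2c>1$. We use Lemma \ref{speed} with $\alpha=2$ and $b=2c/\max(\tau,\tau_0)^2$, where $\tau_0$ is large enough for its hypotheses to hold. The first phase (i) is $(-\infty,\tau_0)$. Any later phase (i) or (iii) that begins at $\tau$ ends at $2\tau$.

We must check that every phase (ii) ends. The speed is bounded below by a positive constant while $z\le-\eta$, and also once $z$ has become positive. While $-\eta\le z\le0$, the function $v=\tau z$ satisfies
\[
\tau\dot v=av^2+v+2ac\ge2ac-\frac1{4a}>0 .
\]
Since $\int^\infty d\tau/\tau$ diverges, $z$ becomes positive in finite time.

Round the $2$-profile $(L,H)$ as in Lemma \ref{profiles}, so that each vertex is low or high. Join $i<j$ if $i$ is low and $j$ is high, or if they have the same class and lie in the same sweep of that class. An increasing path changes class at most once, and within a class it stays in one sweep. Every sweep contains finitely many vertices, so every increasing path is finite.

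By (\ref{cross}) and Lemma \ref{speed}, $HL'\le(\frac14+(1-\eta)b)t$. So the number of pairs $i<j\le n$ with $i$ high and $j$ low is
\[
\int_0^nH\,dL+O(n)\le\frac{n^2}8+\big((1-\eta)c+o(1)\big)\frac{n^2}{\log^2n}.
\]
By the choice of the lengths of phases (i) and (iii), a vertex $j$ has at most $\sqrt j+O(1)$ vertices of its class in earlier sweeps. These pairs give $O(n^{3/2})$ further non-edges. Hence $e(G_n)\ge\frac38n^2-cn^2/\log^2n$ for all large $n$, which proves Theorem \ref{infinite}.

\section{Proof of Theorem \ref{four}}\label{s6}

We will need an elementary inequality.

\begin{lemma}\label{cubic}
If $a\ge-\frac13$ and $|d|\le\frac23-a$, then
\[
E(a,d):=\frac d{12}-\frac5{24}d^2+\frac38ad^2-\frac18a^2(1+3a)\le\frac1{111}.
\]
\end{lemma}

\begin{proof}
We may assume $d\ge0$. If $a\le0$, then $E\le\frac d{12}-\frac5{24}d^2\le\frac1{120}$. If $d\ge\frac12$, then $a\le\frac16$ and $E\le\frac d{12}-\frac7{48}d^2\le\frac1{192}$.

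In the remaining case $a>0$ and $d<\frac12$. From $\frac38ad^2-\frac18a^2\le\frac9{32}d^4$ we get
\[
E\le f(d):=\frac d{12}-\frac5{24}d^2+\frac9{32}d^4 .
\]
The function $f$ is concave on $[0,\sqrt{10}/9]$ and convex afterwards. Since $f(0.235)<0.00894$ and $|f'(0.235)|<10^{-4}$, the tangent line at $0.235$ shows that $f<0.009$ on the concave part. As $f(\frac12)=\frac{11}{1536}<0.009$, the same holds on $[\sqrt{10}/9,\frac12]$. Finally, $0.009<\frac1{111}$.
\end{proof}

Suppose that a $4$-profile satisfies $S(t)\ge(\frac3{16}+\frac1{192}+\epsilon)t^2$ for some $\epsilon>0$ and all large $t$. We will find a bounded function that tends to $-\infty$. Put
\[
X=(x_1+x_4,\,2x_2,\,2x_3),\qquad T=X_1+X_2+X_3,\qquad y=X/T,
\]
\[
\ell=\frac{-3x_1-x_2+x_3+3x_4}6,\qquad \rho=\sum_{i=1}^3\Big(y_i-\frac13\Big)^2,\qquad C(y)=\frac12\prod_{i=1}^3\Big(y_i-\frac13\Big).
\]
Indices of $X$ and $y$ are read modulo $3$. Since $1\le T'\le2$ and $|A|\le t^2/2$, the function
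\[
\Phi=\frac A{T^2}-\frac\ell T+C(y)
\]
is bounded.

We first estimate $A$. Let $D=x_1-x_2-x_3+x_4$. Then $2T=3t-D$ and $\rho T^2=\frac23D^2+2(x_2-x_3)^2$, so
\[
|x|^2-\frac{t^2}4\ge\frac{D^2}4+\frac{(x_2-x_3)^2}2=\frac{D^2}{12}+\frac{\rho T^2}4 .
\]
By the Cauchy--Schwarz inequality, $\frac{t^2}{48}+\frac{D^2}{12}\ge\frac{(3t-D)^2}{444}=\frac{T^2}{111}$. Combining these facts with (\ref{area}) and $T\le2t$, we have for large $t$
\begin{equation}\label{A large}
\frac{2A}{T^2}\ge\frac1{111}+\frac\rho4+\epsilon .
\end{equation}

Next we differentiate $\Phi$ with respect to $\log T$. Comparing the coefficients of $x_ix_j'$ shows that
\[
\omega(x,x')=T\ell'-\ell T'+\frac1{12}\sum_{i=1}^3(X_{i-1}-X_{i+1})X_i' .
\]
The vector $g=X'/T'$ is a probability vector, and $dy/d\log T=g-y$. Writing $\mathbf e_i$ for the standard basis vectors, we get
\begin{equation}\label{derivative}
\frac{d\Phi}{d\log T}=-\frac{2A}{T^2}+\sum_{i=1}^3g_i\Big(\frac{y_{i-1}-y_{i+1}}{12}+\nabla C(y)\cdot(\mathbf e_i-y)\Big).
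\end{equation}

Fix $i$, and let $a=y_i-\frac13$ and $d=y_{i-1}-y_{i+1}$. These satisfy the hypotheses of Lemma \ref{cubic}, and
\[
\rho=\frac{3a^2+d^2}2,\qquad C=\frac{a(a^2-d^2)}8 .
\]
In the direction $\mathbf e_i-y$, the derivatives of $a$ and $d$ are $\frac23-a$ and $-d$. The coefficient of $g_i$ in (\ref{derivative}) is therefore
\[
\frac d{12}+\frac{a^2}4-\frac{d^2}{12}-\frac38a^3+\frac38ad^2=\frac\rho4+E(a,d)\le\frac\rho4+\frac1{111}.
\]
Together with (\ref{A large}), this gives $d\Phi/d\log T\le-\epsilon$ for all large $t$, which is impossible since $\Phi$ is bounded. Theorem \ref{four} now follows from Lemma \ref{profiles}.

\end{document}
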